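\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak-field limit for a thermostatted Lorentz gas]{Weak-field limit and speed distribution for a Gaussian-thermostatted Lorentz gas with many particles}
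\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles in a finite horizon dispersing billiard, driven by a field of size $\eps$ and coupled by a Gaussian thermostat. Bonetto, Chernov, Korepanov and Lebowitz predicted that on the time scale $\eps^{-2}$ the speeds follow a diffusion which depends on the table only through the unit of time. We derive this diffusion from the deterministic dynamics, for every $N$ and every absolutely continuous initial law, up to the first time at which a particle comes to rest. If the field is damped on the particles slower than a threshold, which is removed after $\eps\to0$, the convergence holds for all times. In this case we also obtain the predicted stationary distribution of the speeds, Ohm's law with an explicit conductivity and, as $N\to\infty$, a nonlinear Fokker--Planck equation whose solution relaxes to the profile $e^{-c|v|^3}$.
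\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lorentz gas driven by an electric field, with a Gaussian thermostat removing the heat, is one of the few mechanical systems in which transport can be analysed without adding randomness. For one particle and a weak field, Chernov, Eyink, Lebowitz and Sinai \cite{CELS} constructed the steady state and proved Ohm's law. With $N\ge2$ particles the thermostat fixes only the total energy. The particles exchange energy through it, and the distribution of their speeds becomes the main unknown.

Following the simulations in \cite{BDLR}, Bonetto, Chernov, Korepanov and Lebowitz \cite{BCKL1} gave an answer based on a formal expansion in the size $\eps$ of the field. The speeds should change on the time scale $\eps^{-2}$ according to an autonomous stochastic differential equation. Their stationary density on the energy shell should be proportional to $(\sum_j|v_j|^3)^{-(2N-1)/3}$ for every table, with one-particle marginal proportional to $e^{-c|v|^3}$ when $N\to\infty$.

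For the billiard these predictions have remained unproved. The same authors obtained a weak-field limit when the obstacles are replaced by random collisions whose rate does not depend on the speed \cite{BCKL2}. There the noise can be decoupled from the slow variables, and the limit is a different diffusion. Random collisions are also assumed in \cite{BCELM}. The many-particle billiard is Problem~8.10 in the survey \cite{DeLi}. Castorrini \cite{Cas} has recently derived its Vlasov equation at fixed field, with uniqueness for times of order $\eps^{-1}$, and has left the long-time behaviour open. The closest diffusive limits from deterministic dynamics are those of Chernov and Dolgopyat \cite{CD1,CD2}, where a single billiard particle is fast, and that of Dolgopyat and Liverani \cite{DoLi}, where the fast motions are smooth geodesic flows.

We prove the following, for every $N\ge2$ and every table with finite horizon.
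\begin{itemize}
\item[--] \emph{Exact dynamics} (Theorem~\ref{thm:exact}). On the time scale $\eps^{-2}$ the speeds converge in law to the diffusion of \cite{BCKL1}, until one of them vanishes.
\item[--] \emph{All times} (Theorem~\ref{thm:global}). If the field is damped on the particles slower than $\eta$, the convergence holds for all times as $\eps\to0$ and then $\eta\to0$. The dynamics remains deterministic.
\item[--] \emph{Stationary law and Ohm's law} (Theorem~\ref{thm:stat}). In the same limit, long time averages along a trajectory are given by the predicted distribution, and the current is linear in the field.
\item[--] \emph{Mean-field limit} (Theorem~\ref{thm:mf}). As $N\to\infty$ the diffusion gives a nonlinear Fokker--Planck equation, whose solution converges to the profile $e^{-c|v|^3}$.
\end{itemize}

The difficulty is to compute the mean displacement of a particle, \emph{conditionally on a past of length $\eps^{-2}$}, with an error $o(\eps)$ per unit time. The usual tools are standard pairs and a growth lemma, which here would be needed in a system with $N$ unstable directions and singularities. We avoid both. A trajectory with a given itinerary is the solution of a two-point boundary value problem. When the reflection law is written in terms of angles, this problem is smooth even at grazing collisions, and its linearisation is diagonally dominant. So the dynamics can be modified in a final time window, at the price of moving the trajectory by an amount which decays exponentially into the past. The Jacobian of this correspondence is singular only through the factors $1/\cos\varphi$, where $\varphi$ is the angle of incidence, and these are integrable. We use this to replace the future by $N$ independent one-particle systems, for which Ohm's law is known.

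Several ideas come from earlier work. Shadowing combined with a martingale problem is the strategy of \cite{Do,CD2}. The approximation by an isokinetic particle with a frozen field comes from the Galton board \cite{CD1}. Our Jacobian identity is a version of Hill's formula \cite{BT}. The rescaling of the velocities by the work of the field, and the cancellation of $1/\cos\varphi$ against the flux measure, are used in \cite{Cas}.

Two parts of the prediction are not proved here. We do not continue the exact dynamics after a particle has stopped, since the billiard is not dispersing at speeds of order $\sqrt\eps$; this is why the cut-off $\eta$ appears. Moreover, we let $\eps\to0$ before the rescaled time goes to infinity, so we do not construct a steady state at fixed field.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:frozen} recalls what we need about one particle and introduces a class of conservative slow--fast systems. Section~\ref{sec:comp} contains the comparison argument, and Section~\ref{sec:diff} deduces the diffusive limit for that class. The main theorems are proved in Section~\ref{sec:gas}. Section~\ref{sec:open} lists open problems.

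\section{The model}\label{sec:model}

\subsection{Microscopic dynamics}
The table ${\bf Q}$ is $\bT^2$ minus finitely many open convex obstacles, with disjoint closures and $\cC^3$ boundaries of positive curvature. We assume finite horizon: every ray in the cover $\bR^2$ meets an obstacle. Fix $N\ge2$ and a unit vector $e$, and let $E_0=\eps e$ be the field.

Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi(s)=s$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge1$. For $\eta\in(0,1)$ put $\chi_i:=\chi(|v_i|/\eta)$, and for $\eta=0$ put $\chi_i:=1$. Between specular reflections at $\partial{\bf Q}$,
\begin{equation}\label{eq:motion}
\dot x_i=v_i,\qquad \dot v_i=\chi_iE_0-\alpha v_i,\qquad \alpha:=\frac1N\sum_{j=1}^N\chi_j\langle E_0,v_j\rangle .
\end{equation}
We work on the invariant shell $\sum_i|v_i|^2=N$. The case $\eta=0$ is the model of \cite{BDLR,BCKL1,Cas}. We write $A(t):=\int_0^t\alpha$ for the work done by the field per particle.

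\subsection{Slow variables}
For $R\in[0,\infty)^N\setminus\{0\}$ set
\[
U:=\frac1N\sum_jR_j^2,\qquad \rho_j:=\frac{R_j}{\sqrt U},\qquad q_j:=R_j^3,\qquad S:=\sum_jq_j .
\]
Along a trajectory we take $R_j:=e^{A}|v_j|$. Then $\rho_j=|v_j|$ and $U=e^{2A}$, so $R$ records both the speeds and the work. Let $u(\theta):=\cos\theta\,e+\sin\theta\,e^\perp$ and $v_j=\rho_ju(\theta_j)$. Then \eqref{eq:motion} becomes
\begin{equation}\label{eq:polar}
\dot x_j=\rho_ju(\theta_j),\qquad \dot\theta_j=-\eps\,\frac{\chi_j}{\rho_j}\sin\theta_j,\qquad \dot R_j=\eps\sqrt U\,\chi_j\cos\theta_j .
\end{equation}
The table enters the limit only through the diffusion constant
\begin{equation}\label{eq:D}
D:=\int_0^\infty\bE_0\bigl[\cos\theta(0)\cos\theta(t)\bigr]\,dt>0,
\end{equation}
where $\bE_0$ refers to one particle with unit speed and no field, distributed according to the Liouville measure.

\section{Definitions and results}\label{sec:results}

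\begin{defn}[Limit diffusion]\label{def:limit}
The \emph{limit diffusion} $R(\tau)$ is the process in $[0,\infty)^N\setminus\{0\}$ such that
\begin{equation}\label{eq:sde}
dq_j=6DU^{3/2}\Bigl(1+\frac{\rho_j^2}N\Bigr)d\tau+\sqrt{18DU^{3/2}q_j}\;dB_j ,
\end{equation}
where $B_1,\dots,B_N$ are independent Brownian motions. Its generator, acting on smooth functions of $q$, is
\begin{equation}\label{eq:L}
\cL=DU^{3/2}\sum_j\Bigl(\frac1{R_j}\,\partial_{R_j}^2+\frac2{NU}\,\partial_{R_j}\Bigr).
\end{equation}
\end{defn}

By Lemma~\ref{lem:sde} this process exists for all times and is unique in law. The speeds do reach zero, where they are reflected. While they are positive, It\^o's formula gives
\begin{equation}\label{eq:speeds}
d\rho_i=-\frac{D\rho_i}N\sum_j\Bigl(\frac1{\rho_j}-\frac{\rho_j}N\Bigr)d\tau+\sum_j\Bigl(\delta_{ij}-\frac{\rho_i\rho_j}N\Bigr)\sqrt{\frac{2D}{\rho_j}}\;dB_j ,
\end{equation}
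which is the equation proposed in \cite{BCKL1}.\footnote{In the arXiv version of \cite{BCKL1} the drift is printed with the opposite sign. The sign in \eqref{eq:speeds} is forced by $\sum_i\rho_i^2=N$.}

Let $\mu_0$ be a probability measure on the shell, absolutely continuous with respect to the surface measure. Let $R^{\eps,\eta}(\tau)$ be the value of $R$ at time $\tau/\eps^2$ along the solution of \eqref{eq:motion} with initial law $\mu_0$. The limit diffusion is started from the law of $(|v_1|,\dots,|v_N|)$ under $\mu_0$. Convergence in law is meant in $\cC^0([0,\infty),\bR^N)$. The proofs show that, with probability tending to one, the speeds stay bounded below on the time intervals considered. There the dynamics is well defined for small $\eps$, and elsewhere any convention may be used.

\begin{thm}[Exact dynamics]\label{thm:exact}
Let $\eta=0$ and $c_0\in(0,1)$. Stop $R^{\eps,0}$ and $R$ at the first time when $\min_j\rho_j\le c_0$. As $\eps\to0$, the stopped process $R^{\eps,0}$ converges in law to the stopped process $R$.
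\end{thm}

\begin{thm}[All times]\label{thm:global}
For every $\eta\in(0,1)$, $R^{\eps,\eta}$ converges in law as $\eps\to0$ to a diffusion $R^\eta$. As $\eta\to0$, $R^\eta$ converges in law to $R$. In particular $R^{\eps,\eta(\eps)}$ converges to $R$ for a suitable $\eta(\eps)\to0$.
\end{thm}

On $\Sigma:=\{\rho\in[0,\infty)^N:\sum_j\rho_j^2=N\}$, with surface measure $d\Sigma$, consider the probability measure $\pi_N$ and the constant $\cC_N$ given by
\[
d\pi_N:=\frac1{Z_N}\Bigl(\sum_j\rho_j^3\Bigr)^{-\frac{2N-1}3}\prod_j\rho_j\;d\Sigma,\qquad
\cC_N:=(2N-1)D\int_\Sigma\frac{d\pi_N}{\sum_j\rho_j^3}.
\]

\begin{thm}[Stationary law and Ohm's law]\label{thm:stat}
The measure $\pi_N$ is stationary for the speeds of the limit diffusion. Let $\phi$ be continuous on $\Sigma$, let $\beta>0$, and put $t:=\tau/\eps^2$. The $\mu_0$-probability of the event
\[
\Bigl|\frac1t\int_0^t\phi(|v_1|,\dots,|v_N|)\,ds-\int_\Sigma\phi\,d\pi_N\Bigr|
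+\Bigl|\frac1{\eps t}\int_0^t\frac1N\sum_j\chi_j\langle e,v_j\rangle\,ds-\cC_N\Bigr|\ge\beta
\]
tends to zero in the iterated limit $\lim_{\tau\to\infty}\limsup_{\eta\to0}\limsup_{\eps\to0}$.
\end{thm}

\begin{thm}[Mean-field limit]\label{thm:mf}
For each $N$ start the limit diffusion from a point of $\Sigma$. Assume that $\frac1N\sum_j\delta_{\rho_j(0)}$ converges narrowly to $F_0$ and that $\frac1N\sum_j\rho_j(0)^3$ is bounded. Then, for every $\tau>0$, $\frac1N\sum_j\delta_{\rho_j(\tau)}$ converges narrowly in probability to a measure $F_\tau=f(\tau,\rho)\,\rho\,d\rho$, where $f$ is a weak solution of
\begin{equation}\label{eq:FP}
\partial_\tau f=\frac1\rho\,\partial_\rho\bigl(D\,\partial_\rho f+a(\tau)\rho^2f\bigr),\qquad a(\tau)=D\int_0^\infty f\,d\rho,
\end{equation}
with no flux at $\rho=0$. As $\tau\to\infty$, $F_\tau$ converges narrowly to the probability measure proportional to $e^{-c\rho^3}\rho\,d\rho$, where $c=\bigl(\Gamma(\frac43)/\Gamma(\frac23)\bigr)^{3/2}$.
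\end{thm}

\section{The billiard in a frozen field}\label{sec:frozen}

\subsection{Notation and known results}
We parametrise the boundary of an obstacle counterclockwise by arclength, $r\mapsto\bb(r)$. The normal pointing into the table is $u(\psi(r))$, so that $\psi'=\kappa\ge\kappa_{\min}>0$ is the curvature. At a collision with angle $\varphi\in(-\frac\pi2,\frac\pi2)$ the incoming and outgoing directions are $\theta^-=\psi+\pi-\varphi$ and $\theta^+=\psi+\varphi$. Hence
\begin{equation}\label{eq:frames}
\theta^++\theta^-=2\psi+\pi,\qquad \langle\bb',u(\theta^\pm)\rangle=\sin\varphi,\qquad \langle\bb',u(\theta^\pm)^\perp\rangle=\pm\cos\varphi .
\end{equation}
Tangential contacts do not change the motion and are not counted as collisions. We use three known facts.

\smallskip
\noindent\textbf{(P1)} There are $0<\ell_-<\ell_+$ such that, for curves of sufficiently small curvature, every arc of length $\ell_+$ meets an obstacle, and an arc leaving an obstacle does not return to it within length $2\ell_+$. So flights between collisions have length in $[\ell_-,\ell_+]$. The first statement follows from finite horizon by compactness. The second holds because the distance $d$ to the obstacle satisfies $d''>0$ wherever $d'$ is small; see \cite[Section~8.1]{Cas}.

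\smallskip
\noindent\textbf{(P2)} With no field, the integrand in \eqref{eq:D} decays exponentially \cite[Corollary~1.3]{BDL}. Moreover $D>0$ and, for $X(t):=\langle e,x(t)-x(0)\rangle$, the process $K^{-1/2}X(K\,\cdot)$ converges in law as $K\to\infty$ to $\sqrt{2D}$ times a Brownian motion \cite{BSC}, \cite[Chapter~7]{CM}.

\smallskip
\noindent\textbf{(P3)} Let $T_a$ be the collision map of the unit speed flow $\dot x=u(\theta)$, $\dot\theta=-a\sin\theta$, which is the one-particle thermostatted gas in the field $ae$. Let $\ell_a$ be the length of the next flight and $\Delta_a$ its displacement along $e$. Let $\nu_0$ be the probability measure proportional to $\cos\varphi\,dr\,d\varphi$. There are $a_0,C>0$ and $\vartheta<1$ such that, for $|a|\le a_0$, $T_a$ has an SRB measure $\nu_a$ and
\begin{equation}\label{eq:mix}
\Bigl|\int g\;G\circ T_a^n\,d\nu_0-\nu_0(g)\,\nu_a(G)\Bigr|\le C\vartheta^n\|g\|_{\rm Lip}
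\end{equation}
for $G\in\{\ell_a,\Delta_a\}$, every Lipschitz $g$ and every $n\ge0$; see \cite{Ch}, and also \cite[Section~2]{DZ}, \cite[Lemma~2.1]{CZZ}. Ohm's law holds in the form \cite{CELS}
\begin{equation}\label{eq:ohm}
\nu_a(\Delta_a)=Da\,\nu_a(\ell_a)+o(a)\qquad(a\to0).
\end{equation}

\subsection{A conservative slow--fast system}
In Section~\ref{sec:gas} we shall embed \eqref{eq:polar}, locally, in a system of the following kind. Let $\rho_j>0$ and $h>0$ be smooth functions, and $\sigma_j$ smooth vector fields, on a flat torus $\bT^m$. Define $f_j$ by
\begin{equation}\label{eq:div}
\operatorname{div}(h\rho_j\sigma_j)=h\rho_jf_j,\qquad j=1,\dots,N.
\end{equation}
We consider, with specular reflections,
\begin{equation}\label{eq:system}
\dot x_j=\rho_j(Y)\,u(\theta_j),\qquad \dot\theta_j=-\eps(\rho_jf_j)(Y)\sin\theta_j,\qquad \dot Y=\eps\sum_j\cos\theta_j\,(\rho_j\sigma_j)(Y).
\end{equation}
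With $X_j:=\langle e,x_j\rangle$, computed in the cover, the last equation reads $dY=\eps\sum_j\sigma_j(Y)\,dX_j$. By (P1) the dynamics is defined for all times when $\eps$ is small. By \eqref{eq:div} it preserves the probability measure $\fm$ proportional to $h(Y)\,dY\prod_jdx_j\,d\theta_j$.

We shall use the usual flux formula. Under $\fm$, particle $i$ crosses a curve, or collides, with intensity proportional to
\begin{equation}\label{eq:flux}
(h\rho_i)(Y)\cos\varphi\;dt\,dr\,d\varphi\,dY\prod_{j\ne i}dx_j\,d\theta_j ,
\end{equation}
where $r$ is the arclength on the curve and $\varphi$ is the angle with its normal.

\begin{thm}\label{thm:core}
Let the initial law be $\bP=g\fm$, with $g\in L^1(\fm)$ independent of $\eps$. As $\eps\to0$, the process $Y(\tau/\eps^2)$ converges in law to the diffusion with generator
\[
\cA:=D\sum_j\rho_j\bigl(\sigma_j^2+f_j\sigma_j\bigr).
\]
\end{thm}

Both laws depend on $\bP$ contractively in total variation. We may therefore assume that $g$ is Lipschitz and bounded below by a positive constant. In the next two sections $\eps$ is small, and $C$ denotes constants depending only on the table, the coefficients of \eqref{eq:system} and $g$. They never depend on the time $t$.

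\section{Comparison with a frozen future}\label{sec:comp}

Divide $\bT^m$ into cubes of side between $\eps/2$ and $\eps$, and let $\hat Y(t)$ be the centre of the cube containing $Y(t)$. Fix integers $t\ge0$ and $L\in[\frac12\eps^{-1/10},\eps^{-1/10}]$, and put $T:=t+L$.

The \emph{modified dynamics} coincides with \eqref{eq:system} up to time $t$. On $(t,T]$ the equation for $\theta_j$ is replaced by $\dot\theta_j=-a_j\rho_j(Y)\sin\theta_j$. The curve traced by particle $j$ is then an orbit of the flow in (P3) with $a=a_j$, whatever the other particles do. We need two versions, each with a size $\lambda$.
\begin{enumerate}
\item[(I)] $a_j:=\eps f_j(\hat Y(t))$ and $\lambda:=\eps^2L$. In addition, vectors $\zeta_j\in[-\eps^2,\eps^2]^2$ are given. At the first collision of particle $j$ after time $t$, its outgoing state $(r,\varphi)$ is replaced by $(r,\varphi^*)+\zeta_j$, where $\varphi^*$ is the point of $[-\frac\pi2+2\eps^2,\frac\pi2-2\eps^2]$ closest to $\varphi$. We call this a \emph{kick}.
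\item[(II)] $a_j:=0$ and $\lambda:=\eps$, with no kicks.
\end{enumerate}

The \emph{events} of a trajectory are its collisions in $(0,T)$ and the times $1,2,\dots,T$. Its \emph{type} is the ordered list of its events, each collision being labelled by the particle and the obstacle of the cover. There are between $1$ and $C$ events per unit time. We measure the slow variable in the unit $\eps$, and call $z=(x,\theta,y)$, with $y:=Y/\eps$, the state. We work in the cover; all constructions commute with lattice translations.

\begin{prop}[Comparison]\label{prop:comp}
In both cases there is a coupling of two initial states $z,z'$, each with law $\bP$, such that the following holds with probability at least $1-CL^5\lambda$. The true trajectory of $z$ and the modified trajectory of $z'$ have the same type and the same $\hat Y(0),\dots,\hat Y(t)$, and their times and states at corresponding events differ by at most $CL^3\lambda$.
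\end{prop}

\subsection{The boundary value problem}
Fix a trajectory whose events occur at distinct times $t_1<\dots<t_{k_*}=T$, and put $t_0:=0$. Write $x_i(0)=p_i^\parallel u(\theta_i(0))+p_i\,u(\theta_i(0))^\perp$. We keep fixed the type and the \emph{boundary data}
\[
\theta(0),\quad p^\parallel,\quad y(0),\quad\text{and}\quad \Theta:=\theta(T).
\]
The unknown is $\bq=(\bq_0,\dots,\bq_{k_*})$. Here $\bq_0=p\in\bR^N$, which determines the initial state $z_0$. For $k\ge1$, $\bq_k$ consists of the state $z_k$ just after the $k$-th event and, if this is a collision, of its time $t_k$ and arclength $r_k$.

Let $\Phi^s$ be the flow of \eqref{eq:system} with the obstacles ignored, defined for all real $s$, and let $\tilde z_k:=\Phi^{t_k-t_{k-1}}(z_{k-1})$. The equations are:
\begin{itemize}
\item[--] at an integer time, $z_k=\tilde z_k$;
\item[--] at a collision of particle $i$, $\tilde x_{i,k}=\bb(r_k)$, and $z_k$ equals $\tilde z_k$ with $(x_i,\theta_i)$ replaced by $(\bb(r_k),\,2\psi(r_k)+\pi-\tilde\theta_{i,k})$;
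\item[--] at the last event, in addition, the angles of $z_{k_*}$ equal $\Theta$.
\end{itemize}
Choosing lifts of the angles, we write this square system as $\cG(\bq)=0$. The component $\cG_k$ depends only on $\bq_{k-1}$ and $\bq_k$. Within distance $1$ of the given trajectory its first and second derivatives are bounded by $C$, \emph{including at grazing collisions}.

Let $\cG'$ be the corresponding system for the modified dynamics, with the constants $a_j$ of the given trajectory and with $\varphi$ in place of $\varphi^*$. It differs from $\cG$ only at the events in $(t,T]$, of which there are at most $CL$. At those events,
\begin{equation}\label{eq:close}
\|\cG_k'-\cG_k\|_{\cC^1}\le C\lambda
\end{equation}
on the same neighbourhood. Indeed, in case (I) the function $a_j-\eps f_j(\eps y)$ is $O(\eps^2L)$ there, its derivative in $y$ is $O(\eps^2)$, and a kick changes the equations by $O(\eps^2)$ in $\cC^1$. Case (II) is immediate.

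We use the norm
\[
\|\xi\|:=\sum_{k=0}^{k_*}w_k|\xi_k|,\qquad w_k:=e^{(k_*-k)/L},
\]
for both unknowns and equations. Note that $w_k\ge1$, and that $w_k\le C$ for the events in $[t,T]$.

\begin{lem}\label{lem:linear}
If $\bq$ represents a true trajectory, then $D\cG(\bq)$ is invertible and $\|D\cG(\bq)^{-1}\|\le CL^2$.
\end{lem}

\begin{proof}
Let $\xi=(\delta p,\delta z_k,\delta t_k,\delta r_k)$ and $\mathsf e:=D\cG(\bq)\xi$, with $\delta t_k=0$ at integer times. Write $O_k$ for any quantity bounded by $C(|\mathsf e_k|+\eps|\xi_{k-1}|+\eps|\xi_k|)$. Then
\[
\sum_kw_k|O_k|\le C\cE,\qquad\text{where}\quad \cE:=\|\mathsf e\|+\eps\|\xi\|.
\]
Let $J_{i,k}$ and $Z_{i,k}$ be the components of $\delta x_{i,k}$ along $u(\theta_{i,k})^\perp$ and $u(\theta_{i,k})$. Between two events the directions and the speeds change by $O(\eps)$, and every $y$-derivative of the vector field is $O(\eps)$. So, if event $k$ is not a collision of particle $i$,
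\begin{equation}\label{eq:lin}
\begin{gathered}
\delta\theta_{i,k}=\delta\theta_{i,k-1}+O_k,\qquad J_{i,k}=J_{i,k-1}+s_{i,k}\,\delta\theta_{i,k-1}+O_k,\\
Z_{i,k}=Z_{i,k-1}+\rho_i\,(\delta t_k-\delta t_{k-1})+O_k,
\end{gathered}
\end{equation}
where $s_{i,k}$ is the length travelled. If it is a collision of particle $i$, these formulas give the incoming values, and by \eqref{eq:frames}
\begin{equation}\label{eq:lincoll}
\delta\theta^++\delta\theta^-=2\kappa\,\delta r_k+O_k,\qquad J^\pm=\pm\cos\varphi\,\delta r_k+O_k,\qquad Z^\pm=\sin\varphi\,\delta r_k+O_k .
\end{equation}

\emph{Step 1: transverse components.} Fix $i$ and number its collisions $l=1,\dots,l_*$. Let $c_l:=\cos\varphi_l$, and let $\ell_l$ and $\omega_l$ be the length of the flight after collision $l$ and the value of $\delta\theta_i$ at its start. Let $\omega_0:=\delta\theta_i(0)=0$. A flight contains at most $C$ events. Up to the terms $O_k$ of the flights involved, \eqref{eq:lin}, \eqref{eq:lincoll} and the final condition give
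\[
\omega_l+\omega_{l-1}=2\kappa_l\,\delta r_l,\qquad \ell_l\,\omega_l=-c_l\,\delta r_l-c_{l+1}\,\delta r_{l+1}\quad(1\le l<l_*),\qquad \omega_{l_*}=0 .
\]
Eliminating the $\omega_l$, we obtain up to the same errors
\[
\Bigl(2\kappa_l+\frac{c_l}{\ell_{l-1}}+\frac{c_l}{\ell_l}\Bigr)|\delta r_l|\le\frac{c_{l-1}}{\ell_{l-1}}|\delta r_{l-1}|+\frac{c_{l+1}}{\ell_l}|\delta r_{l+1}|,
\]
where the terms containing $\ell_0$ or $\ell_{l_*}$ are omitted. Multiply by the weight $w_{(l)}$ of collision $l$ and sum over $l$. Since $w_{(l\pm1)}/w_{(l)}=1+O(1/L)$ and $\ell_l\ge\ell_-$, the terms containing the $c_l$ cancel up to $O(1/L)$, and
\[
(2\kappa_{\min}-C/L)\sum_lw_{(l)}|\delta r_l|\le C\cE .
\]
By \eqref{eq:lin} and \eqref{eq:lincoll}, the weighted sums of $|\delta\theta_{i,k}|$ and $|J_{i,k}|$ are also at most $C\cE$. On the first flight we solve for $J$ backwards from the first collision, and this also bounds $\delta p_i=J_{i,0}$.

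\emph{Step 2: times.} Put $\mathsf z_{i,k}:=Z_{i,k}/\rho_i(Y(t_k))-\delta t_k$. Then $\mathsf z_{i,0}=0$ and $\mathsf z_{i,k}=\mathsf z_{i,k-1}+O_k$ at every event, because $Z^+=Z^-+O_k$. Since $\sum_{k\ge k'}w_k\le CLw_{k'}$, the weighted sum of $|\mathsf z_{i,k}|$ is at most $CL\cE$. At a collision of particle $i$ we have $\delta t_k=\rho_i^{-1}\sin\varphi\,\delta r_k-\mathsf z_{i,k}+O_k$. So the bound $CL\cE$ holds for the $\delta t_k$, and then for the $Z_{i,k}$.

\emph{Step 3: the slow variable.} We have $\delta y_0=0$ and
\[
|\delta y_k-\delta y_{k-1}|\le C\bigl(|\delta\theta_{k-1}|+|\delta t_{k-1}|+|\delta t_k|\bigr)+|O_k| .
\]
Summing once more gives the bound $CL^2\cE$ for the $\delta y_k$. Altogether $\|\xi\|\le CL^2(\|\mathsf e\|+\eps\|\xi\|)$. Since $\eps L^2\to0$, the lemma follows.
\end{proof}

\subsection{Shadowing}
By \eqref{eq:close}, $\|\cG'(\bq)\|\le CL\lambda$. Since the system is banded, for $\|\tilde\bq-\bq\|\le1$ we have
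\[
\|D\cG'(\tilde\bq)-D\cG(\bq)\|\le C(\|\tilde\bq-\bq\|+\lambda).
\]
Let $\gamma:=C_1L^3\lambda$ with $C_1$ large. As $L^2\gamma\to0$, Lemma~\ref{lem:linear} shows that $\tilde\bq\mapsto\tilde\bq-D\cG(\bq)^{-1}\cG'(\tilde\bq)$ is a contraction of the ball of radius $\gamma$ around $\bq$. So $\cG'$ has a unique zero $\bq'$ in this ball, and
\begin{equation}\label{eq:shadow}
|\bq_k'-\bq_k|\le\gamma/w_k .
\end{equation}
The same estimate shows that $\bq$ is the only zero of $\cG$ within distance $2\gamma$ of $\bq$.

We must check that $\bq'$ is a trajectory. Put $\gamma_j:=C_2\gamma\,e^{-(T-j)/L}$ with $C_2$ large. Call an initial state \emph{bad} if, for some integer $j\in[0,T]$, its true trajectory satisfies one of the following.
\begin{enumerate}
\item[(B1)] At time $j$ a particle is within $\gamma_j$ of $\partial{\bf Q}$, or $Y$ is within $\eps\gamma_j$ of the boundary of a cube.
\item[(B2)] At a collision in $[j,j+1]$, either $\cos\varphi\le\gamma_j$ or another particle is within $\gamma_j$ of $\partial{\bf Q}$.
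\item[(B3)] At a time in $[j,j+1]$, the distance from a particle to an obstacle has a local minimum which is at most $\gamma_j$ and is not a collision.
\end{enumerate}

\begin{lem}\label{lem:good}
The bad states have probability at most $CL\gamma$. For every other state, $\bq'$ represents a modified trajectory with the same type and the same $\hat Y(0),\dots,\hat Y(t)$.
\end{lem}

\begin{proof}
We have $\bP\le C\fm$, and $\fm$ is invariant. So (B1) has probability $O(\gamma_j)$, and so has (B2) by \eqref{eq:flux}. In case (B3) the distance $d$ satisfies $C^{-1}\le\ddot d\le C$ near the minimum. Hence the particle has crossed the curve $\{d=\gamma_j\}$ less than one unit of time earlier, with $\cos\varphi\le C\sqrt{\gamma_j}$. By \eqref{eq:flux} this has probability $O(\gamma_j)$. Finally $\sum_j\gamma_j\le CL\gamma$.

Now take a good state. There is at least one event per unit time, so by \eqref{eq:shadow} the events and the flights near time $j$ move by at most $C\gamma_j/C_2$. By (B1) and (B2), consecutive events near time $j$ are at least $\gamma_j/C$ apart. For $C_2$ large their order is therefore preserved, and so are the cubes. The new collisions have $\cos\varphi\ge\gamma_j/2$. For $j\ge t$ this is much larger than $\eps^2$, so $\varphi^*=\varphi$ at the kicks. By (B1) and (B3), each flight near time $j$ stays at distance at least $\gamma_j/C$ from the obstacles other than those at its ends, so the new flight misses them. By (P1), applied forwards and backwards, it meets the obstacles at its ends only at its endpoints.
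\end{proof}

For a good $z$, let $\cH(z)$ be the initial state of $\bq'$. The map $\cH$ changes only $p$. It is injective. Indeed, two states with the same image have the same type and boundary data, so they give zeros of the same $\cG$ at distance at most $2\gamma$. By the implicit function theorem, $\cH$ is locally the restriction of a $\cC^1$ map.

\subsection{The Jacobian}
\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Remove from $D\cG(\bq)$ the unknown $p$ and the $N$ final conditions. What remains is block lower triangular in $k$. The diagonal block of an integer time is the identity. That of a collision of particle $i$ has determinant $\pm\det(\rho_iu(\theta^-),\bb')=\pm\rho_i\cos\varphi$. The Schur complement is the derivative $\partial_p\Theta$ of the final angles along the true dynamics. Hence
\[
|\det D\cG(\bq)|=|\det\partial_p\Theta|\prod_{\text{collisions }k}\rho_{(k)}\cos\varphi_k ,
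\]
where $\rho_{(k)}$ is the speed of the colliding particle. The same identity holds for $\cG'$ at $\bq'$, with the incoming angles. The map $\cH$ preserves the boundary data, and $(p_i^\parallel,p_i,\theta_i)\mapsto(x_i,\theta_i)$ preserves volume. Therefore
\begin{equation}\label{eq:jac}
|\det D\cH|=\frac{|\det D\cG(\bq)|}{|\det D\cG'(\bq')|}\prod_k\frac{\rho_{(k)}'\cos\varphi_k'}{\rho_{(k)}\cos\varphi_k}.
\end{equation}

Write $\mathsf M:=D\cG(\bq)$ and $\mathsf B:=D\cG'(\bq')-\mathsf M$. The matrix $\mathsf B$ is banded. By \eqref{eq:close} and $\|\bq'-\bq\|\le\gamma$, the absolute values of all its entries add up to at most $C(\gamma+L\lambda)\le C\gamma$. For $s\in[0,1]$ the inverse of $\mathsf M+s\mathsf B$ has norm at most $CL^2$. Neighbouring weights are comparable, so the entries of this inverse within the band are at most $CL^2$. Thus
\[
\Bigl|\frac d{ds}\log|\det(\mathsf M+s\mathsf B)|\Bigr|=\bigl|\operatorname{tr}\bigl((\mathsf M+s\mathsf B)^{-1}\mathsf B\bigr)\bigr|\le CL^2\gamma .
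\]
By \eqref{eq:shadow}, the $k$-th factor of the product in \eqref{eq:jac} is at least $1-C\gamma/(w_k\cos\varphi_k)$. The density of $\bP$ changes under $\cH$ by a factor $1+O(\gamma)$. Hence, for every Borel set $B$ of good states,
\[
\bP(\cH B)\ge\int_B(1-\mathcal R)_+\,d\bP,\qquad \mathcal R:=CL^2\gamma+C\gamma\sum_k\frac1{w_k\cos\varphi_k}.
\]
By \eqref{eq:flux}, the sum of $1/\cos\varphi_k$ over a unit time interval has expectation at most $C$. So $\bE\mathcal R\le CL^2\gamma$.

Restrict $(1-\mathcal R)_+\bP$ to the good states and push it forward by $z\mapsto(z,\cH z)$. The result has mass at least $1-CL^5\lambda$, and both its marginals are dominated by $\bP$. Any completion of it to a coupling has the required properties, by Lemma~\ref{lem:good} and \eqref{eq:shadow}.
\end{proof}

\section{The diffusive limit}\label{sec:diff}

In this section we prove Theorem~\ref{thm:core}. Fix an integer $M$, and put
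\[
K:=\lfloor\eps^{-1/10}/M\rfloor,\qquad L:=MK,\qquad n:=\lceil\log^2\eps\rceil .
\]
Let $\sn_j(t)$ be the number of collisions of particle $j$ in $(0,t]$. Let $\cF_t$ be generated by $\hat Y(s)$ and $\sn_j(s)$, for all $j$ and all integers $s\le t$.

\subsection{The conditional drift}
For an integer $t$, let $t^{(j)}$ be the time of the $n$-th collision of particle $j$ after $t$. Define
\[
\xi_j(t):=\int_{(t-1)^{(j)}}^{t^{(j)}}\bigl(dX_j-\eps Df_j(\hat Y(t))\,\rho_j(Y)\,ds\bigr),\qquad t\ge1 .
\]
This integral extends over $\sn_j(t)-\sn_j(t-1)\le C$ complete flights, so $|\xi_j(t)|\le C$.

\begin{lem}\label{lem:drift}
$\sup_t\bE\bigl|\bE[\xi_j(t)\mid\cF_t]\bigr|=o(\eps)$.
\end{lem}

\begin{proof}
Let $G$ be $\cF_t$-measurable with $|G|\le1$. Let $\xi_j'$ be defined like $\xi_j(t)$, for the modified dynamics (I). The flights involved lie in $(t,t+Cn)\subset(t,T)$. Under the coupling of Proposition~\ref{prop:comp}, outside an event of probability $CL^5\lambda$, the variable $G$ has the same value on both trajectories and $|\xi_j(t)-\xi_j'|\le CL^3\lambda$. Hence, for every choice of the kicks,
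\[
\bigl|\bE[G\xi_j(t)]-\bE[G\xi_j']\bigr|\le CL^5\lambda=C\eps^2L^6=o(\eps).
\]

Now let $\zeta_j/\eps^2$ be random, with a fixed Lipschitz density supported in $[-1,1]^2$, and condition on the initial state. This fixes $G$, the field $a=a_j$, the numbers $\sn_j(t-1)$ and $\sn_j(t)$, and the state $(r,\varphi)$ of particle $j$ just before its kick. The state after the kick has a density with respect to $\nu_0$, supported in $\{\cos\varphi\ge\eps^2/2\}$, with Lipschitz norm at most $C\eps^{-10}$. The variable $\xi_j'$ is a sum of at most $C$ terms $(\Delta_a-Da\ell_a)\circ T_a^l$, evaluated at this state, with $l\ge n-C$. By \eqref{eq:mix} and \eqref{eq:ohm}, its conditional mean is $O(\eps^{-10}\vartheta^{n})+o(\eps)=o(\eps)$, uniformly. Taking the supremum over $G$ proves the lemma.
\end{proof}

\subsection{Second order terms}
Put
\[
\bX_{ij}(t):=\int_t^{t+K}\bigl(X_i(s)-X_i(t)\bigr)\,dX_j(s).
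\]

\begin{lem}\label{lem:second}
We have $\bE|X_j(t+K)-X_j(t)|\le C\sqrt K$ and, with $C$ independent of $M$,
\[
\limsup_{\eps\to0}\ \sup_t\ \bE\Bigl|\frac1L\sum_{b=0}^{M-1}\bX_{ij}(t+bK)-\delta_{ij}D\rho_j(Y(t))\Bigr|\le\frac C{\sqrt M}.
\]
\end{lem}

\begin{proof}
Since $\bP\le C\fm$ and $\fm$ is invariant, we may take $\bP=\fm$ and $t=0$. Apply Proposition~\ref{prop:comp} in case (II). In the modified dynamics the particles trace independent stationary orbits of the billiard without field, independent of $Y(0)$. Let $X_i^0$ be their displacements along $e$ when they move at the constant speeds $\rho_i:=\rho_i(Y(0))$. Freezing the speeds changes the positions by $O(\eps L^2)$ on $[0,L]$. So, outside an event of probability $C\eps L^5$,
\[
\sup_{s\le L}|X_i(s)-X_i(0)-X_i^0(s)|\le C\eps L^3 .
\]
There, integrating by parts, $\sum_b\bX_{ij}(bK)$ changes by $O(\eps L^4)$ when $X$ is replaced by $X^0$. This sum is always $O(L^2)$, and $\eps L^6\to0$. It therefore suffices to prove both claims for $X^0$, conditionally on $Y(0)$.

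By (P2), $K^{-1}\bE[X_j^0(K)^2]\to2D\rho_j$, which gives the first claim.

For $i=j$, $\bX_{jj}$ is half the square of the increment. By (P2) the variables $\bX_{jj}(bK)/K$, $0\le b<M$, converge jointly in law to $D\rho_j\mathcal N_b^2$, with independent standard Gaussians $\mathcal N_b$. They are nonnegative and their means converge to the mean of the limit, so they are uniformly integrable. The expectation in the statement thus tends to $D\rho_j\,\bE|M^{-1}\sum_b\mathcal N_b^2-1|\le CM^{-1/2}$.

For $i\ne j$, the sum equals $\int_0^LG(s)\,dX_j^0(s)$, where $G$ is independent of particle $j$ and $\bE[G(s)^2]\le CK$. The covariance of $\dot X_j^0$ is integrable by (P2). So the second moment of the sum is at most $C\int_0^L\bE[G^2]\,ds\le CLK=CL^2/M$.
\end{proof}

\subsection{The martingale problem}
\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\phi$ be smooth on $\bT^m$. Define
\[
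\Xi_j(t):=X_j(t^{(j)})-X_j(t),\qquad \Psi(t):=\phi(Y(t))+\eps\sum_j\sigma_j\phi(Y(t))\,\Xi_j(t),
\]
so that $|\Xi_j|\le Cn$. Using $dY=\eps\sum_j\sigma_j\,dX_j$ twice, with coefficients evaluated at $Y(t)$,
\[
\phi(Y(t+K))-\phi(Y(t))=\eps\sum_j\sigma_j\phi\,\bigl(X_j(t+K)-X_j(t)\bigr)+\eps^2\sum_{i,j}\sigma_i\sigma_j\phi\;\bX_{ij}(t)+O(\eps^3K^3).
\]
By the definition of $\xi_j$,
\begin{multline}\label{eq:telescope}
X_j(t+K)-X_j(t)+\Xi_j(t+K)-\Xi_j(t)\\
=\sum_{s=t+1}^{t+K}\xi_j(s)+\eps KD\,(f_j\rho_j)(Y(t))+O(\eps n+\eps^2K^2).
\end{multline}
Lemma~\ref{lem:second} gives $\bE|Y(t+K)-Y(t)|\le C\eps\sqrt K$. So the term
\[
\eps\bigl[\sigma_j\phi(Y(t+K))-\sigma_j\phi(Y(t))\bigr]\,\Xi_j(t+K)
\]
is $O(\eps^2n\sqrt K)$ in $L^1$. By \eqref{eq:telescope} we also have $\bE|\sum_s\xi_j(s)|\le C\sqrt K$. So replacing $Y(t)$ by $\hat Y(t)$ in the coefficient of this sum costs $O(\eps^2\sqrt K)$. Therefore, up to an error which is $o(\eps^2K)$ in $L^1$, uniformly in $t$,
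\begin{multline*}
\Psi(t+K)-\Psi(t)=\eps\sum_j\sigma_j\phi(\hat Y(t))\sum_{s=t+1}^{t+K}\xi_j(s)\\
+\eps^2KD\sum_j(\rho_jf_j\,\sigma_j\phi)(Y(t))+\eps^2\sum_{i,j}\sigma_i\sigma_j\phi(Y(t))\,\bX_{ij}(t).
\end{multline*}
By Lemma~\ref{lem:drift}, the conditional expectation of the first term given $\cF_t$ is $o(\eps^2K)$ in $L^1$.

Add these identities over $M$ consecutive blocks. Freezing the coefficients of the last two terms at the first block costs $O(\eps^3L^3)=o(\eps^2L)$. By Lemma~\ref{lem:second},
\[
\limsup_{\eps\to0}\ \sup_t\ \frac1{\eps^2L}\,\bE\Bigl|\bE\bigl[\Psi(t+L)-\Psi(t)\mid\cF_t\bigr]-\eps^2L\,\cA\phi(\hat Y(t))\Bigr|\le\frac{C\|\phi\|_{\cC^3}}{\sqrt M}.
\]
All the errors are bounded by $\|\phi\|_{\cC^3}$ times quantities independent of $\phi$. We may thus let $M=M(\eps)\to\infty$ so slowly that the left-hand side vanishes for every $\phi$.

The adapted sequence $\bE[\Psi(kL)\mid\cF_{kL}]$ equals $\phi(\hat Y(kL))+O(\eps n)$. Its Doob decomposition shows that
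\[
\phi(\hat Y(kL))-\eps^2L\sum_{l<k}\cA\phi(\hat Y(lL))
\]
is a martingale plus a remainder whose maximum over $k\le\tau/(\eps^2L)$ tends to $0$ in $L^1$, for every $\tau$. The martingale problem for $\cA$ is well posed, because it corresponds to a stochastic differential equation with smooth coefficients. By the standard criteria \cite[Theorems~3.9.1, 3.9.4 and 4.8.10]{EK}, the processes $\hat Y(L\lfloor\tau/(\eps^2L)\rfloor)$ are tight and converge to its solution. They are uniformly within $C\eps L$ of $Y(\tau/\eps^2)$, and the theorem follows.
\end{proof}

\section{The thermostatted gas}\label{sec:gas}

Throughout this section $\partial_j:=\partial_{R_j}$.

\subsection{The limit diffusion}
\begin{lem}\label{lem:sde}
From every starting point, \eqref{eq:sde} has a global solution, unique in law. The Borel sets in which it spends zero expected time are exactly the Lebesgue null sets.
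\end{lem}

\begin{proof}
In the time $d\varsigma=DU^{3/2}d\tau$ the equation reads
\begin{equation}\label{eq:besq}
dq_j=6\bigl(1+\rho_j^2/N\bigr)\,d\varsigma+\sqrt{18q_j}\;dB_j .
\end{equation}
Without the terms $\rho_j^2/N$, the processes $\frac29q_j$ are independent squared Bessel processes of dimension $\frac43$. They have positive transition densities \cite[Chapter~XI]{RY}. The extra drift, divided by the diffusion coefficient, is $\sqrt{2R_j}/(NU)$, which is locally bounded away from $R=0$. With or without it, $\frac29S$ is a squared Bessel process of dimension larger than $2$, so it neither vanishes nor explodes. By Girsanov's theorem \eqref{eq:besq} is well posed, and on bounded time intervals its law is equivalent to that of the independent processes. Finally $U^{3/2}$ is comparable to $S$, and both $\int^\infty d\varsigma/S$ and $\int^\infty S\,d\tau$ diverge. So the time change is a bijection of $[0,\infty)$.
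\end{proof}

\subsection{Reduction to a conservative system}
Let $\eta\ge0$, and regard $\chi_j$ as a function of $R$ through $\rho_j$. We add a variable $\Lambda$ which records the contraction of volume. On $\Omega:=(0,\infty)^N\times\bR$, with $Y=(R,\Lambda)$, put
\[
h:=e^{-\Lambda},\qquad f_j:=\frac{\chi_j}{\rho_j^2},\qquad
\rho_j\sigma_j:=\sqrt U\chi_j\,\partial_j+\Bigl(\partial_j\bigl(\sqrt U\chi_j\bigr)-\frac{\chi_j}{\rho_j}\Bigr)\partial_\Lambda .
\]
Then \eqref{eq:div} holds, and \eqref{eq:system} is \eqref{eq:polar} together with an equation for $\Lambda$. On functions of $R$, the operator $\cA$ becomes
\begin{equation}\label{eq:Leta}
\cL_\eta:=D\sqrt U\sum_j\frac{\chi_j}{R_j}\,\partial_j\bigl(U\chi_j\,\partial_j\bigr),
\end{equation}
and $\cL_0=\cL$.

The system commutes with the dilations of $R$. So we may multiply $R(0)$ by an independent factor, uniform on $[1,2]$, and recover the original process by dividing by $\sqrt{U(0)}$. We also take $\Lambda(0)$ independent and uniform on $[0,1]$. The initial law is then absolutely continuous.

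Given a compact set $\mathcal K\subset\Omega$, multiply the $\sigma_j$ by a smooth compactly supported function equal to $1$ near $\mathcal K$. Modify $h$ and the $\rho_j$ outside a neighbourhood of its support so that they become positive and periodic, and redefine the $f_j$ by \eqref{eq:div}. We obtain a system on a torus which coincides with the original one as long as $Y\in\mathcal K$. Theorem~\ref{thm:core} then gives the following.

\smallskip
\noindent$(\ast)$ \emph{Let $G$ be a bounded continuous functional of the path on $[0,\tau]$, which vanishes unless the path stays in a compact subset of $\Omega$. Then $\bE\,G(Y(\cdot/\eps^2))$ converges to the expectation of $G$ for the diffusion generated by $\cA$.}

\smallskip
\noindent The same holds if the paths are stopped at a time which is almost surely continuous for the limit.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
While $\min_j\rho_j\ge c_0$, the limit processes $\log U$ and $\Lambda$ have bounded coefficients. So, on a bounded time interval, the stopped limit stays in a compact subset of $\Omega$ with probability as close to one as we wish. By \eqref{eq:speeds}, $\rho_i$ has a nondegenerate martingale part when $\rho_i=c_0<\sqrt N$, so it goes below $c_0$ immediately after reaching it. Hence the stopping time is almost surely a continuous functional, and $(\ast)$ applies.
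\end{proof}

\subsection{Removal of the cut-off}
\begin{proof}[Proof of Theorem~\ref{thm:global}]
Since $R_j\,\partial_j\rho_j=\rho_j(1-\rho_j^2/N)$, formula \eqref{eq:Leta} gives, for $\beta>0$,
\begin{equation}\label{eq:powers}
\cL_\eta R_j^\beta=\beta DR_j^\beta\,\frac{\chi_j}{\rho_j^3}\Bigl[(\beta-1)\chi_j+\frac{2\rho_j^2}N\chi_j+\frac{\rho_j}\eta\,\chi'\Bigl(\frac{\rho_j}\eta\Bigr)\Bigl(1-\frac{\rho_j^2}N\Bigr)\Bigr].
\end{equation}
For $\beta=3$ this shows that the drift of $q_j$ is at most $CS$, uniformly in $\eta$. The quadratic variation of $q_j$ has rate $18DU^{3/2}\chi_j^2q_j$. Both coincide with those in \eqref{eq:sde} when $\rho_j\ge\eta$. In particular $\log S$ has coefficients bounded uniformly in $\eta$.

\emph{Fixed $\eta$.} Dividing \eqref{eq:powers} by $\beta$ and letting $\beta\to0$, we find $\cL_\eta\log R_j=D\rho_j/(N\eta^2)$ for $\rho_j\le\eta/2$. So $\log R_j$ has bounded drift. It is also bounded above by $\frac13\log S$. A continuous local martingale which is bounded above converges, so $\log R_j$ cannot tend to $-\infty$ in finite time. The coefficients of $\Lambda$ are continuous functions of $\rho\in(0,\infty)^N$. Hence the diffusion generated by $\cA$ does not leave $\Omega$ in finite time, and $(\ast)$ gives the convergence of $R^{\eps,\eta}$ to the diffusion $R^\eta$ generated by $\cL_\eta$.

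\emph{The limit $\eta\to0$.} The bounds on the coefficients show that the processes $q^\eta$ are tight, and that their limit points do not reach $0$. By \eqref{eq:powers}, $\cL_\eta R_j$ and $\cL_\eta R_j^2$ are nonnegative, and
\[
\cL_\eta R_j\ge\frac{D\sqrt U}{\eta^2}\quad\text{if }\rho_j\le\frac\eta2,\qquad
\cL_\eta R_j^2\ge\frac{DU}{2\eta}\quad\text{if }\frac\eta2\le\rho_j\le\eta .
\]
Stop the process when $|\log S|$ reaches a fixed level, and apply Dynkin's formula to $R_j+R_j^2$. The expected time spent in $\{\rho_j\le\eta\}$ before stopping is then $O(\eta)$. Outside these sets the coefficients are those of \eqref{eq:sde}, which are continuous. So every limit point solves the martingale problem for \eqref{eq:sde}, and Lemma~\ref{lem:sde} identifies it. The last statement of the theorem follows by a diagonal argument.
\end{proof}

\subsection{The stationary law}
\begin{proof}[Proof of Theorem~\ref{thm:stat}]
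From \eqref{eq:sde},
\begin{equation}\label{eq:S}
\cL S^p=p\,(6N-3+9p)\,DU^{3/2}S^{p-1},\qquad \cL\log S=\frac{(6N-3)D}{\sum_j\rho_j^3}.
\end{equation}
So $W:=S^{-(2N-1)/3}$ satisfies $\cL W=0$, as observed in \cite{BCKL1}. With $\mathfrak h:=U^{-1/2}\prod_jR_j$, a direct computation gives
\begin{equation}\label{eq:green}
W\mathfrak h\,\cL\phi=D\sum_j\partial_j\Bigl[\Bigl(U\prod_{i\ne j}R_i\Bigr)\bigl(W\partial_j\phi-\phi\,\partial_jW\bigr)\Bigr].
\end{equation}

The diffusion commutes with dilations. It therefore descends to the compact quotient of $[0,\infty)^N\setminus\{0\}$ by $R\sim2R$, where its martingale problem is well posed. In the coordinates $R=e^A\rho$, the measure $W\mathfrak h\,dR$ is proportional to $dA\,d\pi_N$, and it descends as well. Let $\phi$ be a smooth function of $q$ on the quotient, and integrate \eqref{eq:green} over $\{1\le|R|\le2\}$. The fluxes through the two spheres cancel by homogeneity. The flux through $\{R_j=0\}$ vanishes, because $\partial_j\phi=\partial_jW=0$ there. So $\int\cL\phi\,dA\,d\pi_N=0$.

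By Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EK}, a probability measure which annihilates every $\cL\phi$ is stationary. Hence $dA\,d\pi_N$, normalised, is stationary on the quotient. By Lemma~\ref{lem:sde} every stationary measure is equivalent to Lebesgue measure, so there is only one.

The martingale associated with $\phi$ has quadratic variation growing at most linearly. So, almost surely, $\tau^{-1}\int_0^\tau\cL\phi\to0$ for a countable dense set of $\phi$, and every limit point of the occupation measures is stationary. Thus the time averages of continuous functions of $\rho$ converge almost surely to their $\pi_N$-averages.

Next, $A-\frac13\log S$ is bounded, and the martingale part of $\log S$ has quadratic variation growing at most linearly. By \eqref{eq:S}, $A(\tau)/\tau\to\cC_N$ almost surely. For the particle system and $t=\tau/\eps^2$,
\[
\frac1{\eps t}\int_0^t\frac1N\sum_j\chi_j\langle e,v_j\rangle\,ds=\frac{A(t)}\tau=\frac{\log U(t)}{2\tau}.
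\]
Both averages in the statement are therefore continuous functionals of $R^{\eps,\eta}$, and Theorem~\ref{thm:global} concludes the proof.
\end{proof}

\subsection{The mean-field limit}
\begin{proof}[Proof of Theorem~\ref{thm:mf}]
We use the time $\varsigma$ of \eqref{eq:besq}. Let $\bar q_j$ solve
\[
d\bar q_j=6\,d\varsigma+\sqrt{18\bar q_j}\,dB_j,\qquad \bar q_j(0)=q_j(0),
\]
with the same Brownian motions. These processes are independent, and $q_j\ge\bar q_j$ by the comparison theorem \cite[Chapter~IX]{RY}. The average $\frac1N\sum_j(q_j-\bar q_j)$ is a nonnegative submartingale with mean $6\varsigma/N$. So it tends to $0$ in probability, uniformly on bounded intervals.

Let $Z$ solve the equation of $\bar q_j$, with $Z(0)^{1/3}$ distributed according to $F_0$, and put $\mathsf u(\varsigma):=\bE[Z(\varsigma)^{2/3}]$. We have $\bE\sup_{[0,\varsigma]}\bar q_j\le C_\varsigma(1+q_j(0))$, and the third moments of the initial speeds are bounded. By the law of large numbers, the empirical measure of the paths $q_j$ converges in probability to the law of $Z$, and $U\to\mathsf u$ uniformly on bounded intervals.

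It\^o's formula gives $\mathsf u'=2\bE[Z^{-1/3}]$, and $1\le\mathsf u^{3/2}\le\bE Z(0)+6\varsigma$. So the equation $d\varsigma/d\tau=D\mathsf u^{3/2}$ defines a bijection of $[0,\infty)$, which is the limit of the random time changes. Hence the empirical measure of the speeds converges to the law $F_\tau$ of $Z^{1/3}/\sqrt{\mathsf u}$ at time $\varsigma(\tau)$.

If $\phi$ is a smooth compactly supported function of $\rho^3$ on $[0,\infty)$, It\^o's formula gives, for $\tau>0$,
\[
\frac d{d\tau}\int\phi\,dF_\tau=\int\Bigl(\frac D\rho\,\phi''-a\rho\,\phi'\Bigr)dF_\tau,\qquad
a=\frac12\frac{d\log\mathsf u}{d\tau}=D\int\frac{dF_\tau}\rho .
\]
This is the weak form of \eqref{eq:FP}. Finally, by the scaling of squared Bessel processes, $Z(\varsigma)/(9\varsigma)$ converges in law, with bounded means, to a Gamma variable $G$ of shape $\frac23$. So $F_\tau$ converges to the law of $G^{1/3}/\sqrt{\bE[G^{2/3}]}$. As $\bE[G^{2/3}]=\Gamma(\frac43)/\Gamma(\frac23)$, this law has density proportional to $\rho\,e^{-c\rho^3}$.
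\end{proof}

\section{Open problems}\label{sec:open}

\emph{Slow particles.} We expect Theorem~\ref{thm:global} to hold with $\eta=0$. The obstruction is Lemma~\ref{lem:linear}. At speeds of order $\sqrt\eps$ the flights are strongly curved, and the linearised boundary value problem may be almost singular. One has to show that a passage through this region rarely turns an unstable direction into a stable one with exponential accuracy.

\smallskip
\emph{Steady states at fixed field.} The bad events in Section~\ref{sec:comp} are estimated with a bounded density, which is available only for times of order $\eps^{-2}$. Letting $t\to\infty$ before $\eps\to0$ would require a growth lemma for the $N$-particle system, as well as control of the slow particles.

\smallskip
\emph{The other order of the limits.} Our constants depend on $N$. It is natural to conjecture that the solutions of the Vlasov equation of \cite{Cas} also converge to solutions of \eqref{eq:FP} on the time scale $\eps^{-2}$.

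\end{document}
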